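\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pm}{\mathbf P}
\newcommand{\Em}{\mathbf E}
\newcommand{\Pa}{\mathbb P}
\newcommand{\Ea}{\mathbb E}
\newcommand{\Pb}{\overline{\mathbb P}}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\Hu}{\mathcal H}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{question}{Question}

\begin{document}
\title{Stability of the Velocity of Random Walks in Random Environments under Rare Anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
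Consider a random walk in an i.i.d.\ environment on $\Z^d$, $d\ge2$, whose sites are ``blue'' with probability $p$ and ``red'' otherwise, with blue sites uniformly elliptic. Slonim proved that if red sites are uniformly elliptic in two orthogonal directions and $p$ is near $1$, then the velocity nearly obeys any almost-sure bounds on the drift at blue sites. We prove that it converges to the actual velocity of the all-blue walk, and we determine exactly which red laws allow this. If the mean time for which a cluster of red sites holds the walk is at most exponential in the size of the cluster, then the velocity converges as $p\to1$, uniformly in the two laws. Otherwise the velocity is zero for every $p\in(0,1)$, and this can happen even when all finite sets have finite annealed mean exit times. As a consequence, the velocity is a weakly continuous function on the laws with a given ellipticity constant. For a general blue law, we use a crossing estimate from OpenAI's recent proof of the ballisticity conjecture. For a fixed blue law that has zero velocity or satisfies Sznitman's condition (T), that input is not needed.

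\medskip\noindent{\it MSC 2020:} 60G50, 60J10, 60K37.\\
{\it Keywords:} random walk, random environment, asymptotic velocity, continuity, ellipticity, traps, rare anomalies
\end{abstract}

\section{Introduction}

This paper studies how the asymptotic velocity of a random walk in random environment (RWRE) on $\Z^d$, $d\geq2$, responds when a small fraction of the sites is changed drastically. As in the models of Kalikow \cite{Kal} and Slonim \cite{Slo}, there are two classes of sites. Each site is independently ``blue'' with probability $p$ and ``red'' with probability $1-p$, and its color determines the law of its transition probabilities.

The main theorem of \cite{Slo} assumes that blue sites are uniformly elliptic and that red sites are uniformly elliptic in two fixed orthogonal directions. It says that if the drift in some direction lies in $[v_1,v_2]$ at all blue sites, then the speed in that direction lies in $[v_1-\varepsilon,v_2+\varepsilon]$ once $p$ is close enough to $1$. Slonim asks whether the velocity is in fact close to that of the all-blue walk, and how far the assumption on red sites can be weakened \cite[Questions 2 and 3]{Slo}.

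The following model on $\Z^2$ illustrates both questions. At a blue site, the probabilities of stepping right, up, left and down are $(.3,.25,.2,.25)$ or $(.4,.25,.1,.25)$, according to a fair coin. A red site always sends the walker to the left. The theorem of \cite{Slo} does not allow such red sites. With red sites that it does allow, it places the horizontal speed only in $[0.1-\varepsilon,0.3+\varepsilon]$.

\begin{thm}\label{thm:special}
In this model, the walk has a deterministic velocity $v(p)$ for all $p$ close to $1$, and $|v(p)-v(1)|=O((1-p)^\alpha)$ as $p\to1$, for every $\alpha<1$.
\end{thm}

\begin{rem}
Nothing like this holds on $\Z$, where one such red site blocks the walk forever.
\end{rem}

Theorem \ref{thm:special} is a special case of Theorems \ref{thm:main} and \ref{thm:more} below. These answer Slonim's first question affirmatively, and answer the second with a necessary and sufficient condition on the red law.

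Other perturbation results for the velocity mostly concern changes that are small at every site. Sabot \cite{Sab} expanded the velocity around a homogeneous environment. Guo \cite{Guo} differentiated it along perturbations $\omega+\lambda\xi$ of an environment that satisfies Sznitman's condition (T$'$), and of a balanced environment under a further Kalikow-type assumption. Sznitman's effective criterion \cite{Sz02} shows that (T$'$) persists under small uniformly elliptic perturbations. Ballisticity criteria without uniform ellipticity are given in \cite{CR,BRS,FK,RR}. They require all transition probabilities to be positive, and they assume a ballisticity condition, such as that of \cite{BDR}, for the law under study. Here we assume nothing about the large-scale behavior of the perturbed walk. Holmes and Salisbury developed the basic theory of non-elliptic environments \cite{HS}, and recently showed that the velocity is deterministic in two-valued environments \cite{HS26}.

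Two recent preprints of OpenAI prove the directional zero--one law for elliptic laws \cite{OA1}, and that directional transience implies ballisticity for uniformly elliptic laws \cite{OA2}. Those theorems concern one fixed law. An estimate from \cite{OA2} for the \emph{unperturbed} law is our starting point in the ballistic case.

We state our results in Subsections \ref{sub:model} and \ref{sub:cont} and outline the proofs in Subsection \ref{sub:ideas}. Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:green} bounds the time spent in red clusters. Section \ref{sec:zero} treats blue laws with zero velocity, and Section \ref{sec:cross} proves the main estimates in the ballistic case. Section \ref{sec:main} deduces stability. Section \ref{sec:wild} shows that our condition on the red law is necessary and gives a counterexample. Section \ref{sec:questions} lists open questions.

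\subsection{Model and main result statement}\label{sub:model}

Throughout, $d\ge2$ and $|x|$ is the sup norm. Let $\Sigma$ be the simplex of probability vectors on $\mathcal N=\{\pm e_1,\dots,\pm e_d\}$. An \emph{environment} is an element $\omega=(\omega^x)_{x\in\Z^d}$ of $\Sigma^{\Z^d}$. Under the quenched law $P^x_\omega$, the walk $(X_n)$ starts at $x$ and steps from $y$ to $y+e$ with probability $\omega^y(e)$. For a law $\nu$ on $\Sigma$, let $\Pm_\nu=\nu^{\otimes\Z^d}$, and let $\Pa_\nu=\Pm_\nu\times P^0_\omega$ be the annealed law. We drop the subscript when it is clear. For every $\nu$, the possibly random limit
\[
V=\lim_{n\to\infty}X_n/n
\]
exists almost surely \cite[Theorem 1.4]{HS}. When it is deterministic we call it $v(\nu)$.

A vector is \emph{$\kappa$-elliptic} if all its entries are at least $\kappa>0$. A law is $\kappa$-elliptic if it is carried by such vectors, and \emph{uniformly elliptic} if this holds for some $\kappa$. Uniformly elliptic laws have deterministic velocities; see Theorem \ref{thm:input}.

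In the \emph{rare anomaly model}, sites are independently blue with probability $p$ and red with probability $q=1-p$. Given the colors, the vectors $\omega^x$ are independent, with law $\mu_b$ at blue sites and $\mu_r$ at red sites. Thus $\nu=p\mu_b+q\mu_r$. We let $\Pm$ and $\Pa$ carry the colors as well.

Sites $x,y$ are \emph{$*$-adjacent} if $|x-y|=1$. The words ``connected'' and ``component'', without a star, refer to nearest-neighbor adjacency. An \emph{animal} is a finite, nonempty, $*$-connected set $A$. Its \emph{holes} are the finite components of $\Z^d\setminus A$, and its \emph{hull} $\bar A$ is the union of $A$ and its holes. Writing $\zeta_B$ for the exit time from $B$, put
\[
t_A(\omega)=\max_{x\in A}E^x_\omega\bigl[\#\{n<\zeta_{\bar A}:X_n\in A\}\bigr].
\]
Let $t^\circ_A(\omega)$ be the same quantity computed after all vectors outside $A$ are replaced by that of simple symmetric random walk. It depends only on $(\omega^x)_{x\in A}$.

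\begin{defn}
The law $\mu_r$ is \emph{$K$-tame} if $\Em_{\mu_r}[t^\circ_A]\le K^{|A|}$ for every animal $A$. It is \emph{tame} if it is $K$-tame for some finite $K$.
\end{defn}

\begin{thm}\label{thm:main}
Consider the rare anomaly model on $\Z^d$, $d\ge2$.
\begin{enumerate}[(a)]
\item For all $\varepsilon,\kappa,K>0$ there is $p^*<1$, depending only on $\varepsilon,\kappa,K,d$, such that if $\mu_b$ is $\kappa$-elliptic, $\mu_r$ is $K$-tame and $p>p^*$, then
\[
|V-v(\mu_b)|\le\varepsilon\qquad\text{almost surely.}
\]
\item If $\mu_b$ is uniformly elliptic and $\mu_r$ is not tame, then $V=0$ almost surely, for every $p\in(0,1)$.
\end{enumerate}
\end{thm}

So a nonzero velocity is stable under rare anomalies if and only if the anomalies are tame. To check tameness, call a set $O=\{s_1e_1,\dots,s_de_d\}$ with $s_i\in\{-1,1\}$ an \emph{orthant}, and write $\xi(O)=\sum_{e\in O}\xi(e)$. Lemma \ref{lem:tame} shows that a sufficient condition is
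\begin{equation}\label{eq:moment}
\int\xi(O)^{-1}\,\mu_r(d\xi)\le K_0<\infty\quad\text{for some orthant }O,
\end{equation}
with $K$ depending only on $K_0$ and $d$. A necessary condition is
\begin{equation}\tag{O}\label{eq:O}
\mu_r(\xi(O)>0)=1\quad\text{for some orthant }O.
\end{equation}
Condition \eqref{eq:O} is the criterion of \cite{HS} for the walk not to get stuck in a finite set.

\begin{exmp}
If red sites give probability at least $\kappa$ to \emph{one} fixed direction, then \eqref{eq:moment} holds with $K_0=1/\kappa$. Also, $v(\mu_b)$ obeys all almost-sure bounds on the blue drift, because $X_n$ minus the sum of the drifts along the path is a martingale with bounded steps. Hence Theorem \ref{thm:main}(a) contains \cite[Theorem 3]{Slo}.
\end{exmp}

For a fixed blue law we can say more. Part (c) answers the question about asymptotic directions raised at the end of \cite{Slo}.

\begin{thm}\label{thm:more}
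Fix a uniformly elliptic law $\mu_b$.
\begin{enumerate}[(a)]
\item If $v(\mu_b)=0$, then $\operatorname{ess\,sup}|V|\to0$ as $p\to1$, uniformly over all laws $\mu_r$ on $\Sigma$.
\item If $v(\mu_b)\ne0$ and $\mu_r$ is tame, then $V$ is deterministic for $p$ close to $1$, and $|V-v(\mu_b)|=O((1-p)^\alpha)$ for every $\alpha<1$.
\item If $v(\mu_b)\ne0$ and $\mu_r$ satisfies \eqref{eq:O}, then for $p$ close to $1$, $X_n/|X_n|$ has a deterministic almost-sure limit. This limit tends to $v(\mu_b)/|v(\mu_b)|$ as $p\to1$.
\end{enumerate}
\end{thm}

\subsection{Continuity of the velocity}\label{sub:cont}

Slonim deduced that the velocity is weakly continuous at elliptic Dirac masses \cite[Corollary 4]{Slo}. We obtain continuity at every uniformly elliptic law, and within a larger space of laws.

\begin{cor}\label{cor:cont}
Fix $\kappa>0$ and an orthant $O$. Let $\nu_k$ be laws on $\{\xi\in\Sigma:\xi(O)\ge\kappa\}$ that converge weakly to a uniformly elliptic law $\mu$. Then the essential supremum of $|V-v(\mu)|$ under $\Pa_{\nu_k}$ tends to $0$. In particular, $v$ is weakly continuous on the set of $\kappa$-elliptic laws.
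\end{cor}

\begin{rem}
The preprints \cite{OA1,OA2} enter only through Theorem \ref{thm:input}. They are not used in Theorems \ref{thm:special}, \ref{thm:main}(b) and \ref{thm:more}(a). If the unperturbed law has zero velocity or satisfies condition (T) of \cite{Sz01}, then the other results do not need them either, provided $p^*$ is allowed to depend on that law.
\end{rem}

\subsection{Main proof ideas}\label{sub:ideas}

The proof in \cite{Slo} compares Green's functions before and after recoloring red sites blue, and concludes that little time is spent at red sites. We borrow this idea in Section \ref{sec:green}. We recolor a whole cluster at once, and use the blue shell around it in place of ellipticity at red sites. As pointed out in \cite{Slo}, such a comparison does not control \emph{which} blue sites are visited. Most of our work addresses that problem.

If the blue velocity is zero, we show that a nearby walk can advance quickly through a range of scales only by returning to old territory. With enough separated scales, these returns take more time than a fast walk has. This statement is related to Varadhan's description of the zeros of the large deviation rate function \cite{Var}, but our proof is direct and uses no ellipticity.

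If the blue velocity is nonzero, we follow the quenched probability of advancing without backtracking, and restart from an unexplored level whenever it falls below a threshold. Restarting in this way gives a small negative moment in \cite{OA2}, and Junk \cite{Junk} used a similar stopping argument for directed polymers. In our setting the probability can drop to zero, so a restart may require a detour around a red cluster. We obtain moments of arbitrarily high order, uniformly over nearby laws, by an induction on scales. If backtracking is unlikely up to one scale, then restarts are few, and this makes backtracking unlikely at a larger scale. Only finitely many scales have to be inherited from the unperturbed law. The regeneration structure of Sznitman and Zerner \cite{SZ} then gives convergence of the velocity.

\section{Preliminaries}\label{sec:prelim}

The \emph{level} of $x$ is $x\cdot e_1$, and $T_j$ is the hitting time of level $j$. Let $N_x$ be the total number of visits to $x$, and let $G(x,y)=G_\omega(x,y)=E^x_\omega[N_y]$. We often use the following fact. Given the path up to a finite stopping time, the sites from which the walk has not yet stepped still have their original i.i.d.\ law. At time $T_j$, $j\ge0$, this covers all levels $\ge j$.

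The annealed probability of a finite path is a product of moments of $\nu$, so it is weakly continuous in $\nu$. The probability of a countable disjoint union of such events is therefore lower semicontinuous.

If $X_n\cdot\ell\to\infty$ almost surely, then
\begin{equation}\label{eq:nodrop}
\Pa(X_n\cdot\ell\ge0\text{ for all }n)>0.
\end{equation}
Indeed, the minimum of $X_n\cdot\ell$ is attained at some fixed time and site with positive probability, and we can apply the quenched Markov property there.

For an animal $A$, let $\partial A$ be the set of sites outside $A$ that are $*$-adjacent to $A$. The set $A\cup\partial A$ is connected and has at most $3^d|A|$ sites. We quote the following fact from \cite[Lemma 2.1]{DP} and \cite{Tim}:
\begin{equation}\label{eq:top}
W\cap\partial A\text{ is connected for every component $W$ of }\Z^d\setminus A.
\end{equation}
In particular the \emph{shell} $\Gamma_A=\partial A\setminus\bar A$ is connected, since $d\ge2$. Every nearest neighbor of $\bar A$ outside $\bar A$ lies in $\Gamma_A$.

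The hull $\bar A$ lies in the smallest box containing $A$, whose sides have at most $|A|$ sites. By the usual count of lattice animals, at most $C_d^m$ animals of size $m$ have a given site in their hull, where $C_d$ depends only on $d$. A \emph{cluster} is a maximal $*$-connected set of red sites. In Sections \ref{sec:green}, \ref{sec:cross} and \ref{sec:main} we assume $q\le1/(2C_d)$. Then almost surely all clusters are finite and each site lies in the hulls of finitely many of them. Let $\Hu$ be the union of the hulls of all clusters.

Call $\omega$ \emph{open} if there is an orthant $O$ with $\omega^x(O)>0$ for all $x$. In an open environment, the walk leaves each finite set in finite mean time. If $\mu_b$ is uniformly elliptic and $\mu_r$ satisfies \eqref{eq:O}, then $\omega$ is almost surely open.

\begin{lem}\label{lem:tame}
Condition \eqref{eq:moment} implies that $\mu_r$ is $K$-tame with $K=2(d\max(K_0,2))^d$. If \eqref{eq:O} fails, then with positive $\Pm_{\mu_r}$-probability the walk cannot leave $\{0,1\}^d$, so $\mu_r$ is not tame.
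\end{lem}

\begin{proof}
Work in the environment that defines $t_A^\circ$. From $x\in A$, take $d|A|$ steps, each time choosing the likeliest step in $O$, with a fixed rule for ties. This path is self-avoiding and leaves $\bar A$. So the mean number of visits to $x$ before $\zeta_{\bar A}$, from any starting point, is at most the product of $d/\omega^y(O)$ over the sites $y$ from which the path steps. Revealing these sites in order shows that the product has mean at most $(d\max(K_0,2))^{d|A|}$. Now sum over $x\in A$.

For the second statement, the steps leading out of $\{0,1\}^d$ from a given corner form an orthant. If \eqref{eq:O} fails, each corner independently has a positive chance of giving that orthant mass zero.
\end{proof}

We now describe what we need from the unperturbed law. Let $a_n=P^0_\omega(T_n<T_{-1})$. We say that a uniformly elliptic law $\mu$ satisfies condition (X) if the following holds after a signed permutation of the axes.
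\begin{enumerate}
\item[(X)] The velocity $v(\mu)$ is deterministic, $v(\mu)\cdot e_1>0$, and there is $\beta\in(0,1)$ such that $\Pm_\mu(a_n<n^{-\beta})=O(n^{-s})$ for every $s>0$.
\end{enumerate}
Our other hypotheses are invariant under signed permutations, so under (X) we always assume that the permutation has been made.

\begin{thm}[\cite{Zer,ZM,OA1,OA2}]\label{thm:input}
Let $d\ge2$ and let $\mu$ be uniformly elliptic. Then either $V=0$ $\Pa_\mu$-almost surely, or $\mu$ satisfies (X).
\end{thm}

This combines the cited results as follows. If $\Pa_\mu(X_n\cdot e\to\infty)=0$ for all $e\in\mathcal N$, then $V=0$ by \cite{Zer}. Otherwise one of these probabilities equals $1$, by \cite{ZM} for $d=2$ and \cite[Theorem 1.1]{OA1} for $d\ge3$. In that case the main theorem of \cite{OA2} gives a deterministic nonzero velocity. The bound on $a_n$ in (X) is estimate (5) of \cite{OA2}, which is stated in Section 2 of that paper and proved in its remaining sections.

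Under the classical ballisticity condition, (X) has a short direct proof.

\begin{lem}\label{lem:T}
A uniformly elliptic law that satisfies (T) satisfies (X).
\end{lem}

\begin{proof}
Condition (T) in a direction says that the walk is transient in that direction and that its maximal displacement up to the first regeneration time has an exponential moment. By \cite{Sz01}, it implies that there is a deterministic velocity $v\ne0$, and that (T) holds in every direction $\ell$ with $\ell\cdot v>0$. Arrange that $v\cdot e_1>0$, and let $a_\infty=\lim a_n$. Then for some $c,C>0$,
\begin{equation}\label{eq:T}
\Em[a_n-a_\infty]=\Pa(T_n<T_{-1}<\infty)\le Ce^{-cn}.
\end{equation}

Let $z_h$ be a site of level $h$ closest to $hv/(v\cdot e_1)$. For a large integer constant $C_0$, let $e^{-Y_h}$ be the quenched probability that the walk first reaches level $h$ at $z_h$, without leaving $\{x\cdot e_1\ge0,\ |x|\le C_0h\}$. By ellipticity, $Y_h/h$ is uniformly bounded. It also tends to $0$ in probability. To see this, force $\lceil\sqrt h\rceil$ steps in direction $e_1$, let the walk run to level $h-1$ using the law of large numbers, and then force $o(h)$ steps within that level and one step to $z_h$.

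Given $\varepsilon>0$, fix $h$ with $\Em Y_h\le\varepsilon h$, and let $n=mh$. Concatenate $m$ crossings of the above kind. They use disjoint levels, so by Hoeffding's inequality the concatenation has quenched probability at least $e^{-2\varepsilon n}$, except with $\Pm$-probability $e^{-c'n}$, where $c'=c'(\varepsilon,h)>0$. Take $\lceil c/c'\rceil$ translates of this route by multiples of $(2C_0h+1)e_2$. They are independent, and each can be reached along level $0$ with a probability bounded below independently of $n$. Hence $\Pm(a_n<e^{-3\varepsilon n})\le e^{-cn}$ for large $m$. With \eqref{eq:T} and Markov's inequality,
\[
\Pm\bigl(a_\infty<\tfrac12e^{-3\varepsilon n}\bigr)\le(1+2C)e^{(3\varepsilon-c)n}.
\]
Since $c$ does not depend on $\varepsilon$, all moments of $1/a_\infty$ are finite. As $a_n\ge a_\infty$, (X) follows.
\end{proof}

\section{Comparing Green's functions by recoloring a cluster}\label{sec:green}

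In the two lemmas of this section, $C$ depends only on $d$ and $\kappa$. The first says that the contents of the holes of $A$ have little effect on $t_A$.

\begin{lem}\label{lem:holes}
If $\omega$ is open and is $\kappa$-elliptic on $\partial A$, then $C^{-|A|}t^\circ_A\le t_A\le C^{|A|}t^\circ_A$.
\end{lem}

\begin{proof}
Replace the vectors by those of simple symmetric random walk in one hole $W$ at a time. This preserves the hypotheses. Let $Y\subset A$ be the set of nearest neighbors of $W$ outside $W$, and put $\delta=\kappa^{|W\cap\partial A|}$. A walk entering $W$ does so in $W\cap\partial A$. By \eqref{eq:top}, it then leaves $W$ at any prescribed site of $Y$ with probability at least $\delta$.

For $x\in A$, let $f(x)$ be the mean time spent in $A$, starting from $x$, before entering $W$ or leaving $\bar A$. Let $g(x)$ be the probability of leaving $\bar A$ before entering $W$. Neither depends on the vectors in $W$. Let $f^*$ and $g^*>0$ be their maxima over $Y$.

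Cut the walk, stopped at $\zeta_{\bar A}$, at its successive entrances to $W$. Given the past, a piece that begins at an entrance has mean time in $A$ between $\delta f^*$ and $f^*$. It is the last piece with probability between $\delta g^*$ and $g^*$. So the total mean time in $A$, starting from $x$, lies between
\[
f(x)+(1-g(x))\frac{\delta f^*}{g^*}\qquad\text{and}\qquad f(x)+(1-g(x))\frac{f^*}{\delta g^*},
\]
both before and after the replacement. Thus $t_A$ changes by a factor of at most $\delta^{-2}$. The product of these factors over all holes is at most $\kappa^{-2|\partial A|}$.
\end{proof}

\begin{lem}\label{lem:recolor}
Let $\omega$ be open and $\kappa$-elliptic on $\partial A$. Let $\omega'$ agree with $\omega$ outside $A$ and be $\kappa$-elliptic on $A$. Then for all $x\in\Z^d$,
\[
G_\omega(0,x)\le C^{|A|}\,t^\circ_A(\omega)\,G_{\omega'}(0,x).
\]
\end{lem}

\begin{proof}
Let $S=A\cup\partial A$. In either environment,
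\[
G(0,x)=\phi_0+\sum_{y\in S}G(0,y)\phi(y).
\]
Here $\phi_0$ is the mean number of visits to $x$ before hitting $S$, and $\phi(y)$ is the mean number of visits to $x$, starting from $y$, before the first return to $S$. These are the same for $\omega$ and $\omega'$, since every step from $A$ lands in $S$. As $t_A^\circ\geq1$, it suffices to treat $x\in S$.

Let $\pi$ be the probability of hitting $S$ from $0$. We may assume $\pi>0$. For $y\in S$, let $g(y)$ be the probability of never returning to $S$ from $y$, and let $g^*=\max_Sg$. These too are the same in both environments, and $g$ vanishes on $S\setminus\Gamma_A$ because $\omega$ is open. We will use the inequality
\begin{equation}\label{eq:step}
G(0,y+e)\ge\kappa\,G(0,y)\quad\text{if $e\in\mathcal N$ and the vector at $y$ is $\kappa$-elliptic.}
\end{equation}

The mean number of visits to $S$ is at least $\pi/g^*$. Since $S$ is connected, \eqref{eq:step} gives
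\begin{equation}\label{eq:lower}
G_{\omega'}(0,y)\ge\frac{\kappa^{|S|}}{|S|}\,\frac{\pi}{g^*}\qquad\text{for all }y\in S.
\end{equation}
If $g^*=0$, the right side is infinite and we are done.

Otherwise let $y^*\in\Gamma_A$ attain $g^*$. Then $G_\omega(0,y^*)g^*$ is the probability that the last visit to $S$ is at $y^*$, which is at most $\pi$. Since $\Gamma_A$ is connected, \eqref{eq:step} gives $G_\omega(0,y)\le\kappa^{-|S|}\pi/g^*$ on $\Gamma_A$. A stay in $\bar A$ begins either right after a visit to $\Gamma_A$ or at time $0$, and in the latter case $\pi=1$. Each stay contains on average at most $t_A$ visits to $A$. Therefore
\[
\sum_{y\in A}G_\omega(0,y)\le2|S|\kappa^{-|S|}\,t_A(\omega)\,\frac{\pi}{g^*}.
\]
From any site of $\partial A$ one reaches $A$ in at most $d$ steps within $S$. By \eqref{eq:step}, $\kappa^{-d}$ times the right side therefore bounds $G_\omega(0,y)$ for every $y\in S$. Now apply \eqref{eq:lower} and Lemma \ref{lem:holes}.
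\end{proof}

\begin{prop}\label{prop:green}
There is $C_1=C_1(d,\kappa,K)$ such that if $\mu_b$ is $\kappa$-elliptic, $\mu_r$ is $K$-tame and $q\le1/C_1$, then for all $x\in\Z^d$,
\[
\Ea[N_x;\,x\in\Hu]\le C_1q\,\Ea[N_x;\,x\notin\Hu].
\]
\end{prop}

\begin{proof}
Let $J$ be the number of clusters whose hull contains $x$. An animal $A$ is a cluster exactly when $A$ is red and $\partial A$ is blue. Recoloring it blue removes this cluster and changes no other. Suppose $x\in\bar A$ and $j\ge1$. Condition on everything outside $A$, and integrate Lemma \ref{lem:recolor} over independent red and blue vectors on $A$. This gives
\[
\Em[G(0,x);\,A\text{ is a cluster},\,J=j]\le(CKq/p)^{|A|}\,\Em[G(0,x);\,J=j-1].
\]
Summing over $A$, we get $\Em[G(0,x);J=j]\le C'q\,\Em[G(0,x);J=j-1]$ for small $q$, with $C'=C'(d,\kappa,K)$. Iterate this and sum over $j\ge1$.
\end{proof}

\section{Stability of zero velocity}\label{sec:zero}

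\begin{prop}\label{prop:zero}
Let $\mu$ be any law on $\Sigma$ with $V=0$ $\Pa_\mu$-almost surely, and let $\varepsilon>0$. Then $|V|\le\varepsilon$ $\Pa_\nu$-almost surely, for all laws $\nu$ in a weak neighborhood of $\mu$.
\end{prop}

\begin{proof}
We show that $V\cdot e_1\le\varepsilon$; the other directions in $\mathcal N$ are treated in the same way. Fix an integer $m>3/\varepsilon$ and put $M=4(m+1)/\varepsilon$. Under $\Pa_\mu$ we have $T_n/n\to\infty$. So we can successively choose integers $1=h_0<h_1<\dots<h_m$ such that
\begin{equation}\label{eq:scales}
(2Mh_{i-1}+1)^d\,\Pa_\nu(T_{h_i-h_{i-1}}\le Mh_i)<\frac1{4m},\qquad1\le i\le m,
\end{equation}
holds for $\nu=\mu$. These inequalities involve finitely many steps, so they hold in a neighborhood of $\mu$. Fix $\nu$ in that neighborhood.

Call a level $k\ge0$ \emph{$i$-fast} if $T_k<\infty$ and $T_{k+h_i}-T_k\le Mh_i$. For $1\le i\le m$, let $I_{i,k}$ be the event that $k$ is both $(i-1)$-fast and $i$-fast, and that level $k$ is not visited between times $T_{k+h_{i-1}}$ and $T_{k+h_i}$. Given $\omega$ and the path up to $T_k<\infty$, this event has probability at most
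\[
\sum_yP^y_\omega\bigl(T_{k+h_i}\le Mh_i,\ T_{k+h_i}<T_k\bigr),
\]
where $y$ ranges over the sites of level $k+h_{i-1}$ within distance $Mh_{i-1}$ of $X_{T_k}$. Each term depends only on levels above $k$. So by \eqref{eq:scales}, the annealed probability of $I_{i,k}$ given the path up to $T_k$ is at most $1/(4m)$. Also, $I_{i,k}$ is determined by the path up to $T_{k+h_i}$. The strong law for bounded martingale differences, applied in each residue class of $k$ modulo $h_i$, gives
\begin{equation}\label{eq:density}
\limsup_{n\to\infty}\frac1n\#\{0\le k<n:I_{i,k}\text{ occurs for some }i\}\le\frac14\qquad\text{almost surely.}
\end{equation}

Suppose that \eqref{eq:density} holds and $V\cdot e_1>\varepsilon$. Then $T_{n+h_m}\le n/\varepsilon$ for large $n$. Since
\[
\sum_{0\le k<n}(T_{k+h_i}-T_k)\le h_iT_{n+h_m},
\]
at most $n/(\varepsilon M)=n/(4m+4)$ levels $k<n$ fail to be $i$-fast. So for large $n$, at least $n/3$ levels $k<n$ are $i$-fast for all $0\le i\le m$ and have none of the events $I_{i,k}$ occur. Each such level is visited in each of $m$ disjoint time intervals before $T_{n+h_m}$. Hence $T_{n+h_m}\ge mn/3>n/\varepsilon$, a contradiction.
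\end{proof}

\section{Uniform estimates near a ballistic law}\label{sec:cross}

Fix a $\kappa$-elliptic law $\mu$ that satisfies (X). We say that a statement holds \emph{near $\mu$} if there are $q_0>0$ and a weak neighborhood of $\mu$ such that it holds for every rare anomaly model in which $\mu_b$ is $\kappa$-elliptic, $\mu_r$ satisfies \eqref{eq:O}, $0\le q\le q_0$, and $\nu$ lies in the neighborhood. This includes $\mu$ itself, with $q=0$. Constants may depend on $\mu$ and $\kappa$, but not on the nearby model.

Let $U_j$ be the event that $T_j<\infty$ and that, for all $k\le T_j$,
\[
|X_k|\le j^3\qquad\text{and}\qquad\max_{i\le k}X_i\cdot e_1-X_k\cdot e_1<\sqrt j.
\]
The goal of this section is the following.

\begin{prop}\label{prop:uniform}
For every $M>0$ there is $C<\infty$ such that, near $\mu$,
\[
\Pa(U_j^c)\le Cj^{-M}\quad\text{for all }j\ge1,\qquad\text{and}\qquad\Em[G(0,0)^M;\,0\notin\Hu]\le C.
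\]
\end{prop}

We first show that a small chance of crossing a box is enough to make $U_j$ very likely. Put $\gamma=(1-\beta)/4$ and
\[
B_n=\{x:-n^\gamma<x\cdot e_1<n,\ |x|\le n^5\}.
\]
Call $x$ \emph{$n$-good} if the walk from $x$ leaves $x+B_n$ at level $x\cdot e_1+n$ with quenched probability at least $n^{3\gamma-1}$. Note that $n^{3\gamma-1}\le n^{-1/4}$.

\begin{lem}\label{lem:attempts}
Suppose $\omega$ is almost surely open. For all $j$ larger than a constant depending only on $\gamma$, and $n=\lfloor j^{1/3}\rfloor$,
\[
\Pa(U_j^c)\le(3j^3)^d\,\Pm(0\text{ is not $n$-good})+je^{-n^\gamma}.
\]
\end{lem}

\begin{proof}
Divide the walk into attempts. An attempt that begins at $x$ ends when the walk leaves $x+B_n$. It succeeds if it gains $n$ levels, and it never loses more than $n^\gamma+1$ levels. The first $j$ attempts stay within distance $j(n^5+1)\le j^3$ of the origin. Suppose all sites within that distance are $n$-good, and put $k=\lceil n^{1-2\gamma}\rceil$. The quenched probability that these attempts include $k$ consecutive failures is at most $j(1-n^{3\gamma-1})^k\le je^{-n^\gamma}$.

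Suppose there is no such run. For large $j$ we have $k(n^\gamma+1)\le n/2$, so any $k$ consecutive attempts gain at least $n/2\ge2k$ levels. Thus level $j$ is reached within $j$ attempts. Also, any block of consecutive attempts loses at most $n/2$ levels in total. Hence the walk is never more than $n+n/2+n^\gamma+1<\sqrt j$ levels below its running maximum.
\end{proof}

Let $\tilde a_n$ be the quenched probability of reaching level $n$ from $0$ without leaving the set $\{x\cdot e_1\ge0,\ |x|\le n^3\}$.

\begin{lem}\label{lem:seed}
Both $\Pm_\mu(\tilde a_n\le2/n)$ and $\Pa_\mu(U_n^c)$ are $O(n^{-s})$ for every $s>0$.
\end{lem}

\begin{proof}
We first bound sideways motion, by a record argument that also appears in \cite{OA2}. Let $e\in\mathcal N$ be orthogonal to $e_1$, and choose $b>0$ so that $\ell=e+be_1$ has $\ell\cdot v(\mu)>0$. By \eqref{eq:nodrop} and the law of large numbers, there are $c,C>0$ such that for large $n$, with probability at least $c$, the walk stays in $\{x\cdot\ell\ge0\}$ and gains $n$ levels within $Cn$ steps.

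Put $C'=(1+b)(C+1)$. When $X_k\cdot\ell$ first exceeds $iC'n$, the half-space $\{x\cdot\ell\ge X_k\cdot\ell\}$ is unexplored. So with conditional probability at least $c$, the walk leaves the slab $\{0\le x\cdot e_1<n\}$ before $X_k\cdot\ell$ exceeds $(i+1)C'n$. Hence the probability that $X_k\cdot e$ exceeds $n^3$ before the walk leaves the slab is $O(e^{-c'n^2})$. Summing over $e$ gives $\Em_\mu[a_n-\tilde a_n]=O(e^{-c'n^2})$.

By (X) and Markov's inequality, $\Pm_\mu(\tilde a_n<\frac12n^{-\beta})$ decays faster than any power of $n$. For large $n$, the inequality $\tilde a_n\ge\frac12n^{-\beta}$ implies that $\tilde a_n>2/n$ and that $0$ is $n$-good. Now apply Lemma \ref{lem:attempts}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
We may assume $M\ge6d+4$. Let $n_0\ge2$ be an integer, to be chosen later, and set
\[
s=15(M+3d+1),\qquad\theta=\frac{(\kappa/2)^{3^d}}{n_0},\qquad\eta=\frac{\theta^s}{4\cdot3^d},\qquad w(j)=\max(j,n_0)^3.
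\]
Let $F_j$ be the event that for each $i\le j$, the walk reaches level $i$ without leaving the set $\{x\cdot e_1\ge0,\ |x|\le w(i)\}$. These events decrease in $j$, and $P^0_\omega(F_{n_0})=\tilde a_{n_0}$. Define
\[
\sigma(0)=\inf\Bigl\{j\ge0:P^0_\omega(F_{j+1})<\frac1{n_0}\Bigl(1+\frac1{j+2}\Bigr)\Bigr\}\in[0,\infty],
\]
and define $\sigma(x)$ by translation. The event $\{\sigma(x)=j\}$ depends only on the levels from $x\cdot e_1$ to $x\cdot e_1+j$. Moreover,
\begin{equation}\label{eq:survive}
P^0_\omega(F_j)\ge\frac1{n_0}\Bigl(1+\frac1{j+1}\Bigr)\qquad\text{for all finite }j\le\sigma(0).
\end{equation}

Let $b_j=\Pm(\sigma(0)=j)$. If $\sigma(0)=j<n_0$, then $\tilde a_{n_0}\le2/n_0$. If $\sigma(0)=j\ge n_0$, then
\[
P^0_\omega(F_j\setminus F_{j+1})\ge\frac1{n_0(j+1)(j+2)}\ge\frac1{(j+1)^3}.
\]
For $j\ge n_0$ we also have $F_j\cap U_{j+1}\subset F_{j+1}$. Therefore
\begin{equation}\label{eq:bj}
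b_j\le\Pm(\tilde a_{n_0}\le2/n_0)\quad(j<n_0),\qquad b_j\le(j+1)^3\,\Pa(U_{j+1}^c)\quad(j\ge n_0).
\end{equation}

We now describe the possible sequences of restarts. Let $A(y)$ be the cluster of $y$ if $y$ is red, and $A(y)=\{y\}$ if $y$ is blue. For an animal $A$, let $A^\uparrow$ be the lexicographically largest site of $A$ plus $e_1$. This site lies in $\Gamma_A$, and its level is higher than that of every site of $A$. An \emph{$n$-chain} is a sequence $0=x_0,y_0,x_1,\dots,y_{k-1},x_k$, with $k\ge0$, such that for each $i<k$,
\[
(y_i-x_i)\cdot e_1=\sigma(x_i),\qquad|y_i-x_i|\le w(\sigma(x_i)),\qquad y_i\cdot e_1<n,\qquad x_{i+1}=A(y_i)^\uparrow.
\]
Its \emph{weight} is $\sum_{i<k}|A(y_i)|$, which is at least $k$. The levels of the $x_i$ increase strictly, so there are finitely many $n$-chains. Let $Z_n$ be their largest weight, and put
\[
\Delta_n=n_0^{3d}\,\Pm(\tilde a_{n_0}\le2/n_0)^{1/2}+\sum_{n_0<i\le n}i^{3d}\,\Pa(U_i^c)^{1/2}.
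\]

\begin{claim}\label{claim:chains}
There is $q_0>0$, depending only on $d,\theta,s$, such that if $q\le q_0$ and $\Delta_n\le\eta$, then $\Em[\theta^{-sZ_n}]\le2$.
\end{claim}

Fix sites $y_i$ and animals $A_i\ni y_i$ for $i<k$. Put $x_0=0$, $x_{i+1}=A_i^\uparrow$ and $j_i=(y_i-x_i)\cdot e_1$, and suppose that $0\le j_i<n$ and $|y_i-x_i|\le w(j_i)$. We bound in two ways the probability that these data form an $n$-chain with $A(y_i)=A_i$ for all $i$.

First, the events $\{\sigma(x_i)=j_i\}$ depend on disjoint sets of levels, so the probability is at most $\prod_ib_{j_i}$. Second, the $A_i$ are distinct, and those with two or more sites must be clusters, hence red and disjoint. So the probability is at most $\prod_iq^{|A_i|-1}$. Using the geometric mean of the two bounds and summing over all data, we get
\[
\Em[\theta^{-sZ_n}]\le\sum_{k\ge0}\Biggl[\Bigl(\sum_{0\le j<n}(3w(j))^{d-1}b_j^{1/2}\Bigr)\Bigl(\sum_{\text{animals }A\ni0}\theta^{-s|A|}q^{(|A|-1)/2}\Bigr)\Biggr]^k.
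\]
By \eqref{eq:bj}, the first inner sum is at most $3^d\Delta_n$. The second is at most $2\theta^{-s}$ for small $q$. Their product is then at most $1/2$, which proves Claim \ref{claim:chains}.

The next claim is deterministic, and turns a bound on $Z_n$ into a lower bound on quenched probabilities. Let
\[
R_n=\{x:x\cdot e_1\ge-Z_n,\ |x|\le(Z_n+1)(w(n)+1)\}.
\]

\begin{claim}\label{claim:harnack}
Let $\omega$ be open, and let $h:\Z^d\to[0,1]$ equal $1$ on all levels $\ge n$. Suppose that
\begin{enumerate}[(i)]
\item $h(x)\ge\sum_e\omega^x(e)h(x+e)$ for each $x\in R_n$ that has level $\ge0$ or lies in $\Hu$;
\item $h(x)\ge\frac\kappa2h(x+e)$ for each blue $x\in R_n$ and each $e\in\mathcal N$.
\end{enumerate}
Then $h(0)\ge\theta^{Z_n}/n_0$.
\end{claim}

We build an $n$-chain step by step, starting from $k=0$, so that its weight $z$ always satisfies $h(0)\ge\theta^zh(x_k)$. The hull and shell of $A(y)$ lie within distance $|A(y)|$ of $y$. So for any $n$-chain, $R_n$ contains the hulls and shells of all the $A(y_i)$. It also contains all sites of level $\ge0$ within distance $w(n)$ of $x_k$.

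Suppose first that $x_k\cdot e_1+\sigma(x_k)\ge n$. Then $h(x_k)\ge1/n_0$, and we are done. This is clear if $x_k$ has level $\ge n$. Otherwise it follows from (i), optional stopping, and the translate of \eqref{eq:survive} with $j=n-x_k\cdot e_1$.

In the remaining case, the same argument with $j=\sigma(x_k)$ gives a site $y_k$ with $h(x_k)\ge h(y_k)/n_0$ such that appending $y_k$ and $x_{k+1}=A(y_k)^\uparrow$ yields an $n$-chain. If $y_k$ is blue, then $h(y_k)\ge\frac\kappa2h(x_{k+1})$ by (ii). If $y_k$ is red, with cluster $A$, then the walk from $y_k$ almost surely leaves $\bar A$, and does so at a site of $\Gamma_A$. This shell is blue and connected, so (i) and (ii) give
\[
h(y_k)\ge\min_{\Gamma_A}h\ge(\kappa/2)^{3^d|A|}h(x_{k+1}).
\]
In both cases $h(x_k)\ge\theta^{|A(y_k)|}h(x_{k+1})$. The construction ends after at most $n$ steps, proving Claim \ref{claim:harnack}.

\begin{claim}\label{claim:good}
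For all $n$ larger than a constant depending only on $n_0$ and $\gamma$, if $q\le q_0$ and $\Delta_n\le\eta$, then $\Pm(0\text{ is not $n$-good})\le2n^{-s/5}$.
\end{claim}

By Claim \ref{claim:chains}, we have $\theta^{Z_n}\ge n^{-1/5}$ except with probability $2n^{-s/5}$. In that case $Z_n\le\log n$, so for large $n$ the part of $R_n$ below level $n$ lies in $B_n$. Then Claim \ref{claim:harnack} applies to $h(x)=P^x_\omega(X_{\zeta_{B_n}}\cdot e_1\ge n)$. It gives $h(0)\ge n^{-1/5}/n_0\ge n^{-1/4}$, so $0$ is $n$-good. This proves Claim \ref{claim:good}.

We now choose the constants. By Lemma \ref{lem:seed}, the value of $\Delta_\infty$ under $\mu$ decays faster than any power of $n_0$, while $\eta$ is a constant times $n_0^{-s}$. Fix $n_0$ so that $\Delta_\infty<\eta/2$ under $\mu$. Next fix $j_0>n_0$ so large that $\sum_{i>j_0}i^{3d-M/2}\le\eta/2$ and that, for all $j>j_0$ and $n=\lfloor j^{1/3}\rfloor$, Lemma \ref{lem:attempts} and Claim \ref{claim:good} apply and
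\begin{equation}\label{eq:close}
2(3j^3)^dn^{-s/5}+je^{-n^\gamma}\le j^{-M}.
\end{equation}
This is possible by the choice of $s$.

The quantity $\tilde a_{n_0}$ is a sum of path probabilities, so it is a lower semicontinuous function of finitely many vectors $\omega^x$. Thus $\{\tilde a_{n_0}\le2/n_0\}$ is closed, and its probability is upper semicontinuous in $\nu$. So is each $\Pa_\nu(U_i^c)$. Hence, near $\mu$, we have $\Delta_{j_0}\le\eta/2$ and $q\le q_0$. Fix a model with these two properties.

We show by induction that $\Pa(U_j^c)\le j^{-M}$ for all $j>j_0$. Suppose this holds for all indices strictly between $j_0$ and $j$. Then $n=\lfloor j^{1/3}\rfloor<j$ satisfies
\[
\Delta_n\le\Delta_{j_0}+\sum_{i>j_0}i^{3d-M/2}\le\eta.
\]
Claim \ref{claim:good}, Lemma \ref{lem:attempts} and \eqref{eq:close} now give the bound for $j$. This proves the first assertion of the proposition, and shows that $\Delta_n\le\eta$ for all $n$.

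For the second assertion, we may consider the site $o=-e_1$ in place of $0$. Suppose $o\notin\Hu$, so that $o$ is blue. Let $h_n(x)=E^x_\omega[2^{-N_o^n}]$, where $N_o^n$ counts the visits to $o$ before the walk is first at a level $\ge n$. The inequality in (i) holds for $h_n$ at every site other than $o$, and $h_n(o)=\frac12\sum_e\omega^o(e)h_n(o+e)$. So Claim \ref{claim:harnack} applies, and
\[
h_n(o)\ge\frac\kappa2h_n(0)\ge\frac{\kappa\,\theta^{Z_n}}{2n_0}.
\]
As $n\to\infty$, $h_n(o)$ decreases to $E^o_\omega[2^{-N_o}]$. This is at most $1/G(o,o)$, because $N_o$ is geometric and takes each finite value with probability at most $1/G(o,o)$. Monotone convergence and Claim \ref{claim:chains} give $\Em[G(o,o)^s;o\notin\Hu]\le2(2n_0/\kappa)^s$. Since $s\ge M$, the proof is complete.
\end{proof}

\section{Stability theorem}\label{sec:main}

We keep the setting of Section \ref{sec:cross} through the proof of Proposition \ref{prop:speed}. Following \cite{SZ}, call $i\ge0$ a \emph{regeneration level} if $T_i<\infty$ and the walk never goes below level $i$ after $T_i$. Let $D$ be the event that $0$ is a regeneration level, and write $\Pb=\Pa(\,\cdot\mid D)$. Let $L$ be the first positive regeneration level, and put $\tau=T_L$ and $\rho=\max_{k\le\tau}|X_k|$.

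\begin{lem}\label{lem:radius}
For each $s>0$ there are $c,C>0$ such that, near $\mu$, we have $\Pa(D)\ge c$, $L<\infty$ almost surely, and $\Ea[\rho^s]\le C$.
\end{lem}

\begin{proof}
Let $U^*_r=\bigcap_{j\ge r}U_j$. By Proposition \ref{prop:uniform}, its complement has probability at most $Cr^{1-M}$, where $M$ is as large as we like. In particular $T_j<\infty$ almost surely for all $j\geq0$. On $U_r^*$, the following holds:
\begin{equation}\label{eq:fall}
\text{while its highest level so far is $m$, the walk is above level }m-\sqrt{\max(m+1,r)}.
\end{equation}
So $U^*_r\cap\{T_r<T_{-1}\}\subset D$ for $r\ge2$. Also $\Pa_\mu(T_r<T_{-1})\ge\Pa_\mu(D)>0$ by \eqref{eq:nodrop}. Fixing a large $r$ and using lower semicontinuity, we get $\Pa(D)\ge c:=\Pa_\mu(D)/2$ near $\mu$.

Now let $r$ be any large integer and put $b=\lceil\sqrt{r+1}\rceil$. For $i\ge1$ with $(i+1)b\le r$, consider the event that after $T_{ib}$ the walk hits level $(i+1)b$ before level $ib-1$. It is determined by time $T_{(i+1)b}$, and has probability at least $c$ given the path up to $T_{ib}$. If it occurs together with $U^*_r$, then $ib$ is a regeneration level by \eqref{eq:fall}, and hence $\rho\le r^3$. Therefore
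\[
\Pa(L>r\text{ or }\rho>r^3)\le(1-c)^{r/b-2}+Cr^{1-M}.\qedhere
\]
\end{proof}

The \emph{word} of the walk is the path $(X_0,\dots,X_\tau)$. The possible words are the finite paths from $0$ that end on first reaching some level $l\ge1$, never go below level $0$, and for each $0<i<l$ go below level $i$ after reaching it. For such a path $\mathbf w$, the event that $D$ occurs and the word is $\mathbf w$ says that the walk follows $\mathbf w$ and afterwards stays at levels $\ge l$. These two requirements use disjoint levels. Hence
\begin{equation}\label{eq:word}
\Pb(\text{the word is }\mathbf w)=\Pa(\text{the walk begins with }\mathbf w).
\end{equation}
By the same factorization, which needs no ellipticity, the pieces of the walk between successive positive regeneration levels are i.i.d.\ with law \eqref{eq:word}, up to translation. The strong law then gives, almost surely,
\begin{equation}\label{eq:lln}
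\frac{X_n}{|X_n|}\to\frac{\Eb X_\tau}{|\Eb X_\tau|},\qquad\text{and}\qquad V=\frac{\Eb X_\tau}{\Eb\tau}\quad\text{if }\Eb\tau<\infty.
\end{equation}

It remains to control $\tau$. Let $\Lambda_j$ be the total time spent at level $j$, and let $\Lambda'_j$ be the part of it spent outside $\Hu$.

\begin{lem}\label{lem:level}
For each $s>0$ there is $C$ such that, near $\mu$, $\sup_{j\ge0}\Ea[(\Lambda_j')^s]\le C$.
\end{lem}

\begin{proof}
Let $r$ and $M$ be large integers. Let $\Hu_r\subset\Hu$ be the union of the hulls of all red animals, maximal or not, with at most $r$ sites. The event $\{x\in\Hu_r\}$ depends only on the colors within distance $r$ of $x$, and
\[
\Pm(x\in\Hu\setminus\Hu_r)\le\sum_{m>r}(C_dq)^m\le2^{-r}.
\]
Let $\Lambda^r_j\ge\Lambda_j'$ be the time spent at level $j$ outside $\Hu_r$.

Suppose first that $j\le2r$. On $U^*_{4r}$, all visits to level $j$ occur before $T_{4r}$, by \eqref{eq:fall}. They therefore occur within a fixed set of at most $r^{3d-1}$ sites. For each of these sites $x$, Proposition \ref{prop:uniform} gives
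\[
\Pa(x\notin\Hu_r,\ N_x>r)\le2^{-r}+\Em\bigl[e^{-r/G(x,x)};\,x\notin\Hu\bigr]\le Cr^{-M},
\]
where we used $e^{-t}\le M!\,t^{-M}$. Hence $\Pa(\Lambda^r_j>r^{3d})\le Cr^{3d-M}$.

Now let $j>2r$ and $i\in[j-2r,j-r]$. If $i$ is a regeneration level, then $\Lambda_j^r$ is determined by the path after $T_i$ and the colors on levels $\ge i$. So
\[
\Pa(i\text{ is a regeneration level},\ \Lambda^r_j>r^{3d})=\Pa(D,\ \Lambda^r_{j-i}>r^{3d})\le Cr^{3d-M}.
\]
The probability that $[j-2r,j-r]$ contains no regeneration level is at most
\[
\Pa(L>r)+\sum_{m>r}\Pb(L>m),
\]
as one sees by summing over the last positive regeneration level below the interval, if there is one. By Lemma \ref{lem:radius}, this is at most $Cr^{-M}$ near $\mu$. Altogether, $\Pa(\Lambda_j'>r^{3d})\le Cr^{3d+1-M}$ for all $j\ge0$ and all large $r$. Taking $M$ large proves the lemma.
\end{proof}

\begin{prop}\label{prop:speed}
Let $\delta$ be the total variation distance between the word laws \eqref{eq:word} for $\nu$ and for $\mu$. For all $s>2$ and $K>0$ there is $C$ such that the following hold near $\mu$.
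\begin{enumerate}[(a)]
\item $|\Eb_\nu X_\tau-\Eb_\mu X_\tau|\le C\delta^{1-1/s}$.
\item If $\mu_r$ is $K$-tame, then $V$ is deterministic and $|v(\nu)-v(\mu)|\le C(\delta^{1-2/s}+q)$.
\item $\delta\to0$ as $\nu\to\mu$ weakly. If $\mu_b=\mu$, then $\delta\le Cq$.
\end{enumerate}
\end{prop}

\begin{proof}
If $f$ is a function of the word with $|f|\le\rho$, then H\"older's inequality and Lemma \ref{lem:radius} give
\begin{equation}\label{eq:holder}
|\Eb_\nu f-\Eb_\mu f|\le\bigl(\Eb_\nu\rho^s+\Eb_\mu\rho^s\bigr)^{1/s}(2\delta)^{1-1/s}\le C\delta^{1-1/s}.
\end{equation}
This proves (a).

On $D$ we have $\tau=\sum_{0\le j<L}\Lambda_j$. For $u\ge1$, put $\tau^u=\sum_{0\le j<L}\min(\Lambda_j,u)$. This is a function of the word, and $\tau^u\le u\rho$. By the strong law for the i.i.d.\ words,
\[
\frac1n\sum_{0\le j<n}(\Lambda_j-u)^+\longrightarrow\frac{\Eb[\tau-\tau^u]}{\Eb L}\in[0,\infty]\qquad\text{almost surely.}
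\]
Summing Proposition \ref{prop:green} over the sites of level $j$ gives $\Ea[\Lambda_j-\Lambda'_j]\le C_1q\,\Ea\Lambda_j'$. So by Lemma \ref{lem:level},
\[
\Ea(\Lambda_j-u)^+\le u^{1-s}\,\Ea[(\Lambda'_j)^s]+\Ea[\Lambda_j-\Lambda'_j]\le C(u^{1-s}+q).
\]
Fatou's lemma now gives $\Eb[\tau-\tau^u]\le C(u^{1-s}+q)$. The same bound holds under $\mu$, where $\Hu$ is empty. In particular $\Eb\tau<\infty$ for both laws. Applying \eqref{eq:holder} to $\tau^u/u$, we obtain
\[
|\Eb_\nu\tau-\Eb_\mu\tau|\le C\bigl(u\delta^{1-1/s}+u^{1-s}+q\bigr).
\]
Take $u=\delta^{-1/s}$, or let $u\to\infty$ if $\delta=0$. Since $\tau\ge1$, part (b) follows from (a) and \eqref{eq:lln}.

By \eqref{eq:word}, the probability of each word is continuous in $\nu$, so $\delta\to0$ by Scheff\'e's lemma. If $\mu_b=\mu$, then the probability under $\nu$ of a word with $m$ steps is at least $p^m$ times its probability under $\mu$. Hence $\delta\le\Eb_\mu[1-p^\tau]\le q\,\Eb_\mu\tau$. This proves (c).
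\end{proof}

We can now prove the stability statements of the introduction. Theorem \ref{thm:input}, Proposition \ref{prop:zero} and Proposition \ref{prop:speed} together give the following.
\begin{enumerate}
\item[($*$)] Let $\nu_k=p_k\mu_{b,k}+(1-p_k)\mu_{r,k}$, where each $\mu_{b,k}$ is $\kappa$-elliptic and each $\mu_{r,k}$ is $K$-tame. Suppose that $p_k\to1$ and that $\nu_k$ converges weakly to a $\kappa$-elliptic law $\mu$. Then the essential supremum of $|V-v(\mu)|$ under $\Pa_{\nu_k}$ tends to $0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose the statement fails for some $\varepsilon,\kappa,K$. Then there is a sequence of models with $\mu_{b,k}$ $\kappa$-elliptic, $\mu_{r,k}$ $K$-tame and $p_k\to1$, such that $\Pa_{\nu_k}(|V-v(\mu_{b,k})|>\varepsilon)>0$. The $\kappa$-elliptic laws form a weakly compact set. So along a subsequence $\mu_{b,k}$ converges to a $\kappa$-elliptic law $\mu$, and then $\nu_k\to\mu$ as well. Apply ($*$) to $\nu_k$, and again with every $p_k$ replaced by $1$. Both $V$ under $\Pa_{\nu_k}$ and $v(\mu_{b,k})$ are then almost surely within $\varepsilon/2$ of $v(\mu)$ for large $k$, a contradiction.
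\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more}]
Part (a) follows from Proposition \ref{prop:zero}, since $\nu$ is within $q$ of $\mu_b$ in total variation. In (b) and (c), $\mu_b$ satisfies (X) by Theorem \ref{thm:input}. Apply Proposition \ref{prop:speed} with $\mu=\mu_b$ and $s$ large, and use \eqref{eq:lln}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
The blue drift in direction $e_1$ is at least $0.1$. So $\mu_b$ satisfies Kalikow's condition, hence (T) by \cite{Sz01}, hence (X) by Lemma \ref{lem:T}. The red law satisfies \eqref{eq:moment} with $K_0=1$. Apply Proposition \ref{prop:speed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Let $\mu$ be $2\kappa'$-elliptic. Call a vector blue if all its entries exceed $\kappa'$, and red otherwise. The blue vectors form an open set of full $\mu$-measure, so their $\nu_k$-measure tends to $1$. Any law on $\{\xi(O)\ge\kappa\}$ satisfies \eqref{eq:moment} with $K_0=1/\kappa$. So ($*$) applies, with ellipticity constant $\kappa'$.
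\end{proof}

\section{Necessity of tameness, and a counterexample}\label{sec:wild}

Without ellipticity, the deepest part of a trap may be inaccessible from outside. We get around this by showing that some part of the trap is slow to leave from a site on its lowest level.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $Q$ be a cube with $m^d$ sites, and put $\Theta(m)=\Em_\nu[\max_xE^x_\omega\zeta_Q]$.

\begin{claim}\label{claim:slow}
Almost surely, $|V|\le m^{d+1}/\Theta(m)$.
\end{claim}

We bound $V\cdot e_1$; the other directions in $\mathcal N$ are treated in the same way. List the sites of $Q$ as $y_1,\dots,y_{m^d}$ in order of nondecreasing level, and let $Q_i=\{y_i,\dots,y_{m^d}\}$. On leaving $Q_{i+1}$, the walk is either at $y_i$ or outside $Q_i$. So $E^x_\omega\zeta_{Q_i}\le E^x_\omega\zeta_{Q_{i+1}}+E^{y_i}_\omega\zeta_{Q_i}$, and by iteration
\[
\max_xE^x_\omega\zeta_Q\le\sum_iE^{y_i}_\omega\zeta_{Q_i}.
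\]
Each $Q_i-y_i$ lies in the slab $S=\{0\le x\cdot e_1<m\}$. Hence $\Theta(m)\le m^d\,\Ea\zeta_S$.

Let $\zeta^{(k)}$ be the time the walk takes, after $T_{km}$, to leave $S+kme_1$. If $T_{km}=\infty$, let it be an independent copy of $\zeta_S$. Each slab is unexplored when it is entered, so the $\zeta^{(k)}$ are i.i.d. On $\{V\cdot e_1>0\}$, all the $T_{km}$ are finite and $T_{(k+1)m}-T_{km}\ge\zeta^{(k)}$. The strong law gives $V\cdot e_1\le m/\Ea\zeta_S$, proving Claim \ref{claim:slow}.

If \eqref{eq:O} fails, then $\Theta(2)=\infty$ by Lemma \ref{lem:tame}, and we are done. Otherwise $\omega$ is almost surely open. For any $K$, there is an animal $A$ with $\Em_{\mu_r}[t^\circ_A]>K^m$, where $m=|A|$. Its hull fits in a cube with $m^d$ sites. Restricting to the event that $A$ is red and $\partial A$ is blue, and using Lemma \ref{lem:holes}, we get
\[
\Theta(m)\ge\bigl(qp^{3^d}K/C\bigr)^m.
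\]
Since $K$ is arbitrary, $\inf_mm^{d+1}/\Theta(m)=0$. Claim \ref{claim:slow} gives $V=0$.
\end{proof}

Slonim suggests that ruling out \emph{annealed finite traps}, meaning finite sets with infinite annealed mean exit time, might be enough for stability \cite[Section 7]{Slo}. The next example shows that their absence is not enough.

\begin{exmp}\label{ex:wild}
Let $Y$ be integer valued, with $P(Y=k)$ proportional to $2^{-|k|}/(1+|k|)$. Let $\mu_r$ be the law of the vector with $\xi(e_1)=1/(1+4^Y)$ and $\xi(-e_1)=4^Y/(1+4^Y)$.
\end{exmp}

\begin{prop}
In Example \ref{ex:wild}, let $\mu_b$ be uniformly elliptic and $p\in(0,1)$. Then $\Em[\max_xE^x_\omega\zeta_B]<\infty$ for every finite set $B$, and yet $V=0$ almost surely.
\end{prop}

\begin{proof}
Let $f(k)=2^kP(Y=k)$. Then $f\in\ell^r(\Z)$ for all $r>1$, so every convolution power $f^{*n}$ is in $\ell^2$ by Young's inequality. On the other hand, $f\notin\ell^1$. If $f_m$ is the restriction of $f$ to $[-m,m]$, the Cauchy--Schwarz inequality gives $\|f^{*n}\|_2\ge\|f_m\|_1^n/\sqrt{2mn+1}$. Hence $\|f^{*n}\|_2^{1/n}\to\infty$.

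Let $(S_i)$ and $(S'_j)$ be independent random walks from $0$ with steps distributed as $Y$. Since $P(S_i=k)=2^{-k}f^{*i}(k)$,
\begin{equation}\label{eq:min}
E\min(4^{S_i},4^{S'_j})=\sum_{k,l}f^{*i}(k)f^{*j}(l)2^{-|k-l|}.
\end{equation}
This is at most $3\|f^{*i}\|_2\|f^{*j}\|_2<\infty$. For $i=j=n$, it is at least $\|f^{*n}\|_2^2$.

Consider a red segment $A=\{e_1,2e_1,\dots,me_1\}$ with variables $Y_1,\dots,Y_m$. On it the walk is a birth and death chain. By the effective resistance formula, the quenched mean number of steps to the right from $ie_1$, for a walk started there and stopped at $\zeta_A$, is between $\frac12$ and $1$ times
\[
\min\Bigl(\sum_{j=i}^m4^{Y_{i+1}+\dots+Y_j},\ \sum_{j=0}^{i-1}4^{-(Y_{j+1}+\dots+Y_i)}\Bigr).
\]
The two sums are independent, and $Y$ is symmetric. Taking $m=2n$ and $i=n$, we get $\Em_{\mu_r}[t^\circ_A]\ge\frac12\|f^{*n}\|_2^2$ from \eqref{eq:min}. So $\mu_r$ is not tame, and $V=0$ by Theorem \ref{thm:main}(b).

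The minimum of two sums of positive terms is at most the sum of the pairwise minima. Also, $\zeta_A$ is at most $m$ plus twice the number of steps to the right. So by \eqref{eq:min}, the quenched mean exit time of every red segment is integrable. Finally, let $B$ be a cube with $m^d$ sites and let $\mu_b$ be $\kappa$-elliptic. Red sites never change the second coordinate, so the walk has left $B$ once $m$ consecutive steps from blue sites have all gone in direction $e_2$. Hence the quenched mean number of visits to blue sites before $\zeta_B$ is at most $m\kappa^{-m}$. Between these visits, the walk stays in one of the finitely many red segments of $B$. So $\max_xE^x_\omega\zeta_B$ is integrable.
\end{proof}

\section{Concluding Remarks and Further Questions}\label{sec:questions}

In one respect \cite{Slo} gives more than we do: its threshold $p^*$ is explicit. Ours comes from compactness and from the asymptotic estimate (X).

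\begin{question}
Is there an explicit modulus of continuity for $v$ on the $\kappa$-elliptic laws? Can one take $\alpha=1$ in Theorem \ref{thm:more}(b)?
\end{question}

Tameness is a condition on animals of all sizes, and Example \ref{ex:wild} shows that finiteness for each animal separately does not imply it. That example is borderline, however, since its exit times are only barely integrable.

\begin{question}
Suppose the exit time of $\{0,1\}^d$, from each starting corner, has a finite annealed moment of order $1+\varepsilon$ under $\mu_r$. Must $\mu_r$ be tame? Related questions for elliptic laws are studied in \cite{FK,RR}.
\end{question}

Finally, we have used independence of the transition vectors throughout, and not only of the colors. Our results therefore do not address \cite[Question 4]{Slo}, in which only the colors are assumed to be i.i.d.

\begin{thebibliography}{99}

\bibitem{BDR} N. Berger, A. Drewitz, and A. F. Ram\'irez. Effective polynomial ballisticity conditions for random walk in random environment. {\em Comm. Pure Appl. Math.}, 67:1947--1973, 2014.

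\bibitem{BRS} \'E. Bouchet, A. F. Ram\'irez, and C. Sabot. Sharp ellipticity conditions for ballistic behavior of random walks in random environment. {\em Bernoulli}, 22:969--994, 2016.

\bibitem{CR} D. Campos and A. F. Ram\'irez. Ellipticity criteria for ballistic behavior of random walks in random environment. {\em Probab. Theory Related Fields}, 160:189--251, 2014.

\bibitem{DP} J.-D. Deuschel and \'A. Pisztora. Surface order large deviations for high-density percolation. {\em Probab. Theory Related Fields}, 104:467--482, 1996.

\bibitem{FK} A. Fribergh and D. Kious. Local trapping for elliptic random walks in random environments in $\Z^d$. {\em Probab. Theory Related Fields}, 165:795--834, 2016.

\bibitem{Guo} X. Guo. Einstein relation for random walks in random environment. {\em Ann. Probab.}, 44:324--359, 2016.

\bibitem{HS} M. Holmes and T. S. Salisbury. Random walks in degenerate random environments. {\em Canad. J. Math.}, 66:1050--1077, 2014.

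\bibitem{HS26} M. Holmes and T. S. Salisbury. The velocity is deterministic in random walk in 2-valued i.i.d.\ random environment. Preprint, arXiv:2610.40464, 2026.

\bibitem{Junk} S. Junk. New characterization of the weak disorder phase of directed polymers in bounded random environments. {\em Comm. Math. Phys.}, 389:1087--1097, 2022.

\bibitem{Kal} S. A. Kalikow. Generalized random walk in a random environment. {\em Ann. Probab.}, 9:753--768, 1981.

\bibitem{OA1} OpenAI. A directional zero--one law under strict ellipticity. Preprint, September 23, 2026. \texttt{github.com/openai/math}, result 220.

\bibitem{OA2} OpenAI. Directional transience implies ballisticity. Preprint, September 23, 2026. \texttt{github.com/openai/math}, result 220.

\bibitem{RR} A. F. Ram\'irez and R. Ribeiro. Computable criteria for ballisticity of random walks in elliptic random environment. {\em Electron. J. Probab.}, 27, paper 139, 2022.

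\bibitem{Sab} C. Sabot. Ballistic random walks in random environment at low disorder. {\em Ann. Probab.}, 32:2996--3023, 2004.

\bibitem{Slo} D. J. Slonim. Random walks in random environments with rare anomalies. arXiv:2311.00062, 2023.

\bibitem{Sz01} A.-S. Sznitman. On a class of transient random walks in random environment. {\em Ann. Probab.}, 29:724--765, 2001.

\bibitem{Sz02} A.-S. Sznitman. An effective criterion for ballistic behavior of random walks in random environment. {\em Probab. Theory Related Fields}, 122:509--544, 2002.

\bibitem{SZ} A.-S. Sznitman and M. Zerner. A law of large numbers for random walks in random environment. {\em Ann. Probab.}, 27:1851--1869, 1999.

\bibitem{Tim} \'A. Tim\'ar. Boundary-connectivity via graph theory. {\em Proc. Amer. Math. Soc.}, 141:475--480, 2013.

\bibitem{Var} S. R. S. Varadhan. Large deviations for random walks in a random environment. {\em Comm. Pure Appl. Math.}, 56:1222--1245, 2003.

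\bibitem{Zer} M. Zerner. A non-ballistic law of large numbers for random walks in i.i.d.\ random environment. {\em Electron. Commun. Probab.}, 7:191--197, 2002.

\bibitem{ZM} M. Zerner and F. Merkl. A zero-one law for planar random walks in random environment. {\em Ann. Probab.}, 29:1716--1732, 2001.

\end{thebibliography}
\end{document}
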